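\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Positivity and the Gleason--Kahane--\.Zelazko theorem]{Positivity and the Gleason--Kahane--\.Zelazko theorem for the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mashreghi, Ransford and Ransford proved that, if the kernel of a linear functional on the Dirichlet space contains no zero-free function, then the functional is a multiple of a point evaluation. We give a short proof that uses no multipliers, no factorization theorem and no Pick property. The functional is positive in a natural sense, and a nearest-point argument in Hilbert space shows that positivity forces continuity.

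The method also yields the corresponding theorem for Dirichlet spaces with superharmonic weights.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\DD$ for the open unit disk and $\TT$ for the unit circle. The Dirichlet space $\cD$ is the Hilbert space of holomorphic functions $f(z)=\sum_{n\ge0}a_nz^n$ on $\DD$ for which
\[
\|f\|_\cD^2:=\|f\|_{H^2}^2+\frac1\pi\int_\DD|f'|^2\,dA=\sum_{n\ge0}(n+1)|a_n|^2
\]
is finite. A general reference is \cite{EKMR14}.

The purpose of this note is to give an elementary proof of the following theorem of Mashreghi, Ransford and Ransford.

\begin{theorem}[{\cite[Theorem~1.1]{MRR18}}]\label{T:D}
Suppose that $\Lambda:\cD\to\CC$ is linear, that $\Lambda(1)=1$, and that $\Lambda(g)\ne0$ whenever $g\in\cD$ has no zeros in $\DD$. Then, for some $a\in\DD$,
\[
\Lambda(f)=f(a)\qquad(f\in\cD).
\]
\end{theorem}

The model for this statement is the theorem of Gleason \cite{Gl67} and Kahane and \.Zelazko \cite{KZ68} on Banach algebras. For continuous $\Lambda$ it was already proved in \cite{MR15}, and the difficulty lies in dispensing with that assumption. In \cite{MRR18} this is done by combining three results: a Gleason--Kahane--\.Zelazko theorem for modules \cite{MR15}, the complete Pick property of $\cD$, and the theorem of Aleman, Hartz, McCarthy and Richter \cite{AHMR17} that each function in a complete Pick space is a quotient of multipliers. Chu, Hartz, Mashreghi and Ransford \cite{CHMR22} later treated general complete Pick spaces. They obtain continuity from a theorem of Jury and Martin \cite{JM19}, which factors a whole sequence of functions simultaneously and rests on non-commutative factorization theory.

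Our proof needs none of these results. We observe that $\Lambda$ respects the ordering of functions by their real parts. Where \cite{CHMR22} finds a common factor for a sequence of functions, it is then enough to find a common upper bound. Such a bound is easy to produce, because the reproducing kernel of $\cD$ has positive real part.

The individual devices are classical. Lemma~\ref{L:D} adapts to real parts an idea of Aronszajn and Smith \cite{AS57}, who related the positivity of a real reproducing kernel to the existence of majorants of no larger norm. The summation that yields continuity is the usual one for positive functionals on ordered Banach spaces \cite[Chapter~V, \S5]{Sc71}. The last step is the entire-function argument of \cite{Gl67,KZ68}, for which see also \cite{Ba26}. What we contribute is the observation that these suffice.

The same strategy applies to weighted spaces. For a positive superharmonic function $w$ on $\DD$, put
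\[
\cD_w(f):=\frac1\pi\int_\DD|f'|^2w\,dA,
\]
and let $\cD_w$ be the space of holomorphic $f$ on $\DD$ with $\cD_w(f)<\infty$. We use only the basic facts that $w$ is integrable, that $\cD_w\subset H^2$, and that $\cD_w$ is complete in the norm $\|f\|_{\cD_w}:=(\|f\|_{H^2}^2+\cD_w(f))^{1/2}$; see \cite{Al93}.

\begin{theorem}[{\cite[Theorem~1.3]{MRR18}}]\label{T:Dw}
For every positive superharmonic weight $w$ on $\DD$, Theorem~\ref{T:D} remains true with $\cD_w$ in place of $\cD$.
\end{theorem}

The original proof of this result calls in addition on Shimorin's theorem that $\cD_w$ has a complete Pick kernel \cite{Sh02}, and on Aleman's theorem that outer factors of functions in $\cD_w$ stay in $\cD_w$ \cite{Al93}. We avoid both of these too.

The whole proof of Theorem~\ref{T:D} is contained in \S\ref{S:D}. Weights are treated in \S\ref{S:Dw}, and in \S\ref{S:conclusion} we note what else the argument gives.

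\section{Proof of Theorem~\ref{T:D}}\label{S:D}

Inequalities between functions are understood to hold at each point of $\DD$, and $u$ denotes the function $u(z):=z$. We begin by constructing a substitute for the positive part of a function.

\begin{lemma}\label{L:D}
For each $f\in\cD$ there exists $g\in\cD$ such that
\[
\Re g\ge\max\{\Re f,0\}\quad\text{and}\quad\|g\|_\cD\le\|f\|_\cD.
\]
\end{lemma}

\begin{proof}
For $\zeta\in\DD$, the function
\[
k_\zeta(z):=\sum_{n\ge0}\frac{(\overline\zeta z)^n}{n+1}=\int_0^1\frac{ds}{1-s\overline\zeta z}
\]
belongs to $\cD$ and satisfies $\langle h,k_\zeta\rangle_\cD=h(\zeta)$ for all $h\in\cD$. The integral shows that $\Re k_\zeta>0$.

The set $C:=\{h\in\cD:\Re h\ge\Re f\}$ is closed and convex, and it contains $f$. Let $g$ be its element of least norm. Then $\Re g\ge\Re f$ and $\|g\|_\cD\le\|f\|_\cD$. For $\zeta\in\DD$ and $t>0$ we have $g+tk_\zeta\in C$, so
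\[
0\le\|g+tk_\zeta\|_\cD^2-\|g\|_\cD^2=2t\Re g(\zeta)+t^2\|k_\zeta\|_\cD^2.
\]
Dividing by $t$ and letting $t\to0$ gives $\Re g(\zeta)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
\emph{Step 1: positivity.}
If $f\in\cD$, then $\Lambda$ annihilates $f-\Lambda(f)1$, so this function has a zero. In other words, $\Lambda(f)\in f(\DD)$. In particular,
\begin{equation}\label{E:pos}
|\Lambda(f)|\le\sup_\DD|f|,
\qquad\text{and}\qquad
\Re f\ge0\implies\Re\Lambda(f)\ge0.
\end{equation}

\smallskip
\emph{Step 2: continuity.}
If $\Lambda$ is unbounded, then there are $f_n\in\cD$ with $\|f_n\|_\cD\le2^{-n}$ and $\Lambda(f_n)=n$ for $n\ge1$. Let $g_n$ be the function that Lemma~\ref{L:D} associates to $f_n$. The series $g:=\sum_ng_n$ converges in $\cD$, hence pointwise, and $\Re g\ge\Re g_n\ge\Re f_n$ for each $n$. Applying \eqref{E:pos} to $g-f_n$, we get $\Re\Lambda(g)\ge n$ for every $n$, which is absurd. So $\Lambda$ is continuous.

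\smallskip
\emph{Step 3: identification.}
By the first part of \eqref{E:pos}, $\Lambda$ may be applied term by term to a uniformly convergent series whose terms and sum lie in $\cD$. Hence
\[
E(t):=\Lambda(e^{tu})=\sum_{n\ge0}\Lambda(u^n)\frac{t^n}{n!}\qquad(t\in\CC)
\]
is an entire function, with $E(0)=1$ and $|E(t)|\le e^{|t|}$. By hypothesis it has no zeros, so we can write $E(t)=\exp(\sum_{n\ge1}c_nt^n)$. For $r>0$, the function $\theta\mapsto r-\log|E(re^{i\theta})|$ is non-negative, its mean is $r$, and its $n$th Fourier coefficient is $-c_nr^n/2$ for $n\ge1$. Therefore $|c_n|r^n\le2r$, and letting $r\to\infty$ shows that $c_n=0$ for $n\ge2$. Thus $E(t)=e^{c_1t}$, and comparison of coefficients gives
\begin{equation}\label{E:powers}
\Lambda(u^n)=\Lambda(u)^n\qquad(n\ge0).
\end{equation}
By Step~1, the point $a:=\Lambda(u)$ lies in $\DD$. The Taylor series of any $f=\sum_na_nu^n\in\cD$ converges in the norm of $\cD$, so Step~2 and \eqref{E:powers} yield $\Lambda(f)=\sum_na_na^n=f(a)$.
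\end{proof}

\section{Proof of Theorem~\ref{T:Dw}}\label{S:Dw}

For a general weight we have no formula for the reproducing kernel. We construct the majorant by truncating boundary values instead, using the familiar principle that truncation decreases Dirichlet integrals.

Two classical facts are needed. Let $G(z,\zeta):=\log|(1-\overline\zeta z)/(z-\zeta)|$ be the Green function of $\DD$, let $\omega_\zeta$ be harmonic measure on $\TT$ at $\zeta$, and write $h^*$ for the boundary function of $h\in H^2$. The first fact is a form of the Littlewood--Paley identity: for $h\in H^2$ and $\zeta\in\DD$,
\begin{equation}\label{E:LP}
\frac2\pi\int_\DD|h'(z)|^2G(z,\zeta)\,dA(z)
=\iint_{\TT\times\TT}\bigl(\Re h^*(s)-\Re h^*(t)\bigr)^2\,d\omega_\zeta(s)\,d\omega_\zeta(t).
\end{equation}
(When $\zeta=0$, both sides equal $\|h-h(0)\|_{H^2}^2$ by Parseval's formula. The general case follows on composing $h$ with an automorphism of $\DD$.) The second is the Riesz decomposition theorem \cite[Chapter~4]{AG01}: a non-negative superharmonic function on $\DD$ is the sum of a non-negative harmonic function and a Green potential $\int_\DD G(\cdot,\zeta)\,d\mu(\zeta)$, where $\mu$ is a positive measure on $\DD$.

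\begin{lemma}\label{L:Dw}
For each $f\in\cD_w$ there exists $g\in\cD_w$ such that
\[
\Re g\ge\max\{\Re f,0\}\quad\text{and}\quad\|g\|_{\cD_w}\le\sqrt2\,\|f\|_{\cD_w}.
\]
\end{lemma}

\begin{proof}
Put $v:=\max\{\Re f^*,0\}\in L^2(\TT)$ and $g(z):=\widehat v(0)+2\sum_{n\ge1}\widehat v(n)z^n$. Then
$\|g\|_{H^2}^2\le2\|v\|_{L^2}^2\le2\|f\|_{H^2}^2$. Also, $\Re g$ is the Poisson integral of $v$, so $\Re g\ge\max\{\Re f,0\}$ and $\Re g^*=v$ a.e.

It remains to show that $\cD_w(g)\le\cD_w(f)$. Since
\[
|v(s)-v(t)|\le|\Re f^*(s)-\Re f^*(t)|,
\]
the identity \eqref{E:LP} gives this inequality when the weight is $G(\cdot,\zeta)$. By Tonelli's theorem, it then holds when the weight is any Green potential. Now consider the superharmonic functions $w_n:=\min\{w,nG(\cdot,0)\}$. Each tends to $0$ at $\TT$, so the harmonic part of its Riesz decomposition vanishes, and it is a Green potential. Thus $\cD_{w_n}(g)\le\cD_{w_n}(f)$. As $w_n$ increases to $w$, monotone convergence completes the proof.
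\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Dw}]
Steps~1 and~2 of \S\ref{S:D} apply as they stand, with Lemma~\ref{L:Dw} replacing Lemma~\ref{L:D}. So \eqref{E:pos} holds on $\cD_w$, the point $a:=\Lambda(u)$ lies in $\DD$, and $\Lambda$ is continuous.

Let $A$ be the set of bounded functions in $\cD_w$. By the product and chain rules, $A$ is an algebra, and $e^{th}\in A$ for all $h\in A$ and $t\in\CC$. The derivation of \eqref{E:powers} therefore works with $u$ replaced by any $h\in A$ with $|h|\le1$. After scaling, we have $\Lambda(h^2)=\Lambda(h)^2$ for all $h\in A$, and by polarization $\Lambda$ is multiplicative on $A$.

Given $h\in A$, put $h_1:=(h-h(a))/(u-a)$. Then $h_1$ is bounded and $|h_1'|\le c(1+|h'|)$ for some constant $c$. Since $w$ is integrable, $h_1\in A$. Consequently
\[
\Lambda(h)=h(a)+\Lambda(u-a)\Lambda(h_1)=h(a).
\]

Next, let $g\in\cD_w$ with $\Re g\ge0$, and set $g_\epsilon:=g/(1+\epsilon g)$ for $\epsilon>0$. We have
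\[
|g_\epsilon|\le\min\{|g|,1/\epsilon\}
\quad\text{and}\quad
|g_\epsilon'|=\frac{|g'|}{|1+\epsilon g|^2}\le|g'|.
\]
So $g_\epsilon\in A$, and by dominated convergence $g_\epsilon\to g$ in $\cD_w$ as $\epsilon\to0$. By continuity, $\Lambda(g)=g(a)$. Finally, Lemma~\ref{L:Dw} expresses each $f\in\cD_w$ as a difference $g-(g-f)$ of two functions with non-negative real part. Hence $\Lambda(f)=f(a)$.
\end{proof}

\section{Concluding remarks}\label{S:conclusion}

The argument of \S\ref{S:D} tests $\Lambda$ on rather few zero-free functions, and so it proves a little more.

\begin{theorem}\label{T:weak}
The conclusion of Theorem~\ref{T:D} holds if $\Lambda$ is linear, $\Lambda(1)=1$, and $\Lambda(g)\ne0$ for those $g\in\cD$ with $\inf_\DD|g|>0$.
\end{theorem}

\begin{proof}
Step~1 now gives $\Lambda(f)\in\overline{f(\DD)}$, which still implies \eqref{E:pos}. Thus $\Lambda$ is continuous, and \eqref{E:powers} holds because each $e^{tu}$ is bounded away from zero. Put $a:=\Lambda(u)$. The functions $u^n/\sqrt{n+1}$ are orthonormal, so Bessel's inequality gives $\sum_n|a|^{2n}/(n+1)<\infty$. Hence $a\in\DD$, and we finish as before.
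\end{proof}

A function $g\in\cD$ that is bounded away from zero has $1/g\in\cD$, and is therefore cyclic by a theorem of Brown \cite{Br90}. In particular it is outer. So Theorem~\ref{T:weak} includes the version of Theorem~\ref{T:D} for outer functions, which was left open in \cite{MRR18}, as well as the version for cyclic functions. Both of these can also be deduced from the main theorem of \cite{CHMR22}.

Lastly, Lemma~\ref{L:D} and Steps~1 and~2 make no use of holomorphy. They show that a unital linear functional that is non-zero on functions bounded away from zero is automatically continuous on any reproducing kernel Hilbert space that contains the constants and whose kernel has non-negative real part. This includes every normalized complete Pick kernel, since such a kernel has the form $1/(1-F)$ with $|F|<1$. It does not include the Bergman kernel, and our method says nothing about automatic continuity on the Bergman space, which is a case of a problem posed in \cite[\S8]{MR18}.

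\end{document}
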